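# Validity of two-body correlated wave functions for resonant boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an ideal condensate of $N$ bosons in a trap of frequency $\omega$, whose interaction is switched on suddenly. For $\omega t\ge N^{-4/3}$ we prove that a Jastrow product of time-dependent two-body solutions reproduces the exact state up to time $t$ with a norm error of order $(N\omega t)^{3/2}$, apart from an arbitrarily small power of $N$. The bound is uniform in the scattering length, which may be infinite. It holds for finite- and zero-range interactions and for any three-body parameter. For zero range and infinite scattering length we show that no product of pair functions has an error of smaller order. The mean-field product and Faddeev–Yakubovskiĭ sums of any fixed order then fail much earlier, at $\omega t\sim N^{-4/3}$.

## 1. Introduction

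Feshbach resonances allow the scattering length $a_s$ of a Bose–Einstein condensate to be changed almost instantly. Such quenches have been used to induce collapse [1] and to reach $|a_s|=\infty$ [2, 3]. The gas parameter is then not small, and calculations rely on an assumed form of the correlations.

The hyperspherical description of a condensate was introduced by Bohn *et al.* [4]. Sørensen *et al.* [5] included correlations through a Faddeev sum of two-body amplitudes and applied it to a sudden change to large scattering length. They related the sum to a truncated Jastrow product [6]. They estimated it to be valid for hyperradii above $\sqrt N b$, where $b$ is the range of the interaction. A zero-range version was given in [7].

Untruncated Jastrow functions have been used for the stationary resonant gas [8, 9] and for variational dynamics in one dimension [10]. Sykes *et al.* [11] and Corson and Bohn [12] found from approximate calculations that the early stage of a quench follows the two-body problem. Three-body models describe the subsequent growth of Efimov correlations [13]. None of these treatments bounds the distance to the exact $N$-body state.

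Rigorous results exist in the Gross–Pitaevskii limit, where $a_s$ is of order $1/N$ in units of the system size. For repulsive potentials they include the derivation of the mean-field equation [14], the formation of two-body correlations from a product state [15], and a norm approximation [16]. Some partly attractive potentials are covered in [17]. These proofs rely on energy estimates. Such estimates are not available uniformly at a resonance, where the three-body energy has no lower bound as the range vanishes [18].

In this article a wave function is called valid when its distance in norm from the exact state tends to zero for large $N$. It then reproduces the probabilities for all measurements. This is a stricter requirement than reproducing an energy or a radius.

Our purpose is to replace the estimates of [5] by proved validity conditions for the quench. The main result is the error bound (24), which to our knowledge is the first for a many-boson system at arbitrary scattering length. Equations (27) and (30) are the corresponding lower bounds. The proof combines the usual variational error estimate [19] with a variance inequality from classical statistical mechanics [20], and it needs no lower bound on the Hamiltonian.

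Section 2 defines the system and the wave functions. Section 3 derives the error bound. Section 4 derives the lower bounds and the validity conditions, and section 5 summarizes.

## 2. Theory

The Hamiltonian for $N$ identical bosons of mass $m$ is

$$
\hat H=\sum_{i=1}^N\Big(\frac{\hat p_i^2}{2m}+\frac12m\omega^2r_i^2\Big)+\sum_{i<j}V(r_{ij})+V_3, \tag{1}
$$

where $\vec r_{ij}=\vec r_i-\vec r_j$ and $V_3$ contains possible forces among three or more particles. The initial state $\Psi_0$ is the non-interacting ground state, with energy $E_0$. We follow $\Psi_s=e^{-is\hat H/\hbar}\Psi_0$ for $0\le s\le t$.

A set $S$ of particles has the hyperradius $\rho_S$, where $\rho_S^2=|S|^{-1}\sum_{i<j\in S}r_{ij}^2$. For the whole system we write $\rho$, and $\vec R_{\rm cm}$ is the center of mass.

### 2.1. Interactions and scales

The length associated with the time $t$ is $\ell=\sqrt{\hbar t/m}$. We use units with $\hbar=m=t=1$. Then $\ell=1$, and $\omega$ stands for $\omega t$. Two kinds of pair interaction are allowed.

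* *Finite range.* The potential $V$ is real and bounded, vanishes for $r>1$, and obeys $\int_0^\infty r|V|\,dr\le B$ for a fixed number $B$.
* *Zero range.* Here $V=0$ for $r>0$, and a pair function $f$ obeys the Bethe–Peierls condition $(rf)'=-rf/a_s$ at $r=0$, with any real $1/a_s$.

The first class contains potentials with bound states, resonances and arbitrarily short range. A Gaussian of range $b\le1/(2\sqrt{\ln N})$ can also be used. Removing its tail beyond $r=1$ changes the state by at most $N^2|V(1)|$, which is negligible in all bounds below.

We assume that $V_3$ acts only where some three particles are within mutual distance 1. More precisely, call a symmetric function of compact support *admissible* if it vanishes near those configurations and has the following regularity. For finite range it belongs to the Sobolev space $H^2$. For zero range it is locally a finite sum of terms $X\prod_e f_e(r_e)$. Here $e$ runs over the coinciding pairs, $X$ is smooth and even in each $\vec r_e$, and $rf_e$ is smooth and obeys the boundary condition.

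We let $\hat H$ be *any* self-adjoint operator that acts on admissible functions as (1) without $V_3$. This action is symmetric and real, so such operators exist. The three-body parameter is thus left arbitrary.

The relevant combinations of $N$ and $\omega$ are

$$
n=N\omega^{3/2},\qquad M=Nn,\qquad \varepsilon^2=Nn^2=(N\omega)^3 . \tag{2}
$$

Up to constants, $n$ is the density, while $M$ and $\varepsilon^2$ count the pairs and triples of size $\ell$. We fix $0<\eta<1/21$ and assume

$$
N^{-4/3}\le\omega\le N^{-1-7\eta}. \tag{3}
$$

Then $M\ge1$ and $N^{-1/2}\le\varepsilon\le N^{-10\eta}$. The positive constants $C$ and $c$ may depend on $\eta$, $B$ and fixed auxiliary choices, but not otherwise on the interaction, on $N$ or on $\omega$. The number $N$ is always assumed larger than such a constant.

### 2.2. The wave function

#### 2.2.1. Three descriptions.

The Hartree, Faddeev–Yakubovskiĭ and Jastrow forms are

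$$
\prod_i\psi(\vec r_i),\qquad 
\sum_{|S|=\nu}\phi\big(\vec R_{\rm cm},\rho,\{\vec r_i\}_{i\in S}\big),\qquad 
\prod_{i<j}F(\vec r_i,\vec r_j). \tag{4}
$$

The functions $\psi$, $\phi$ and $F$ are arbitrary. The second form with $\nu=2$ contains the wave functions of [5, 7], with any number of adiabatic channels.

#### 2.2.2. The pair function.

Let $h=-d^2/dr^2+V$ be the radial two-body Hamiltonian. The two-body solution that initially equals 1 is $f^0_s=1+u_s/r$, with

$$
i\partial_su=hu+\sigma,\qquad u_s=\frac{e^{-ish}-1}{h}\,\sigma . \tag{5}
$$

The source is $\sigma=rV$ for finite range. For zero range it is the functional $v\mapsto-v(0)$. We put $u_s=0$ for $s<0$.

The quench produces a few very fast pairs, which we remove by a short time average. Define

$$
R=n^{-1/3}N^{-\eta},\qquad \delta=N^\eta/R,\qquad \zeta=nR^3=N^{-3\eta}. \tag{6}
$$

Then $N^{1/6}\le R\le N^{1/3}$ and $\delta\to0$. Let $\varphi$ be a smooth probability density with compact support in $(0,1)$. Let $\vartheta$ be smooth and non-decreasing, zero precisely on $[0,1]$, and equal to 1 on $[2,\infty)$. Our pair function is

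$$
f=1+w,\qquad w=[1-\vartheta(r/R)]\frac{\bar u_s}{r},\qquad 
\bar u_s=\int\varphi(\tau)\,u_{s+\delta^2\tau}\,d\tau . \tag{7}
$$

For $s\ge0$ the average $\bar u$ still solves the differential equation in (5), so $f$ obeys the boundary condition. It is smooth in time, and hence also in $r$ on intervals where $V=0$.

#### 2.2.3. The product.

A bare product of functions behaving as $1/r$ cannot be normalized, so we exclude dense groups. With $K=\lceil1/\eta\rceil$ we define the factors

$$
q_S=\begin{cases}
f(r_{ij}), & S=\{i,j\},\\
\vartheta(\rho_S/3), & |S|=3,\\
\vartheta\big(\rho_S/(4\sqrt K R)\big), & |S|=K .
\end{cases} \tag{8}
$$

The last two kinds are called cutoffs, and their product is $\Theta$. For a set $A$ of particles let $Q_A=\prod_{S\subset A}q_S$. The approximate state is

$$
\Psi^{\rm J}_s=\alpha(s)\,\Psi_0\,Q,\qquad Q=\Theta\prod_{i<j}f(r_{ij}), \tag{9}
$$

where the number $\alpha(s)$ normalizes it. Its phase is fixed in section 3.4.

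Three consequences of (8) are used repeatedly. Where $Q\ne0$, the pairs closer than 2 are disjoint. Where $Q\ne0$, every ball of radius $4R$ contains fewer than $K$ particles. Finally, $q_S=1$ whenever the diameter of $S$ exceeds $L=12\sqrt K R$.

## 3. General properties

### 3.1. Two-body estimates

We shall show that, for $0\le s\le1$,

$$
|w|\le C/r,\qquad \int|w_s|^2d^3r\le C(s+\delta^2)^{3/2}, \tag{10}
$$

$$
\int\min(r,1)^2|\nabla f|^2d^3r+\int_{r>1}|\nabla f|^4d^3r\le C, \tag{11}
$$

$$
\int_{y<1}\!d^3y\,|\nabla f(\vec y)|^2\!\int_{x>2}\!d^3x\,
\big|f(\vec x+\vec y)\nabla f(\vec x)-f(\vec x)\nabla f(\vec x+\vec y)\big|^2\le C\ln N, \tag{12}
$$

$$
\|(i\partial_s+\Delta-V)f\|\le CN^{-1}. \tag{13}
$$

The starting point is that every $v$ in the domain of $h$ obeys, for all $k>0$,

$$
\sup|v|\le C\big(k^{1/2}\|v\|+k^{-3/2}\|hv\|\big). \tag{14}
$$

To see this, use on an interval $I$ of length $\lambda$ the elementary inequality

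$$
\sup_I(|v|+\lambda|v'|)\le C_1\Big(\lambda^{-1/2}\|v\|+\lambda\int_I|v''|\Big).
$$

For $I\subset[1/k,\infty)$ we have $\int_I|v''|\le\lambda^{1/2}\|hv\|+kB\sup_I|v|$. The choice $\lambda=1/[2C_1(1+B)k]$ absorbs the last term. This bounds $|v|+|v'|/k$ by the right side of (14) for $r\ge1/k$. For smaller $r$ we write

$$
v(r)=v(1/k)-(1/k-r)\,v'(1/k)+\int_r^{1/k}(x-r)(Vv-hv)\,dx .
$$

Gronwall's inequality then gives (14), at the cost of a factor $e^B$.

Let $\Pi_1$ project on $|h|\le1$, and let $\Pi_k$ project on $k^2/4<|h|\le k^2$ for $k=2,4,8,\ldots$ Since $|\langle\sigma,v\rangle|\le(1+B)\sup|v|$, equation (14) gives $\|\Pi_k\sigma\|\le Ck^{1/2}$. By (5) we then have $\|u_s\|\le C(1+s)$ for all $s\geq 0$. For $s\le1$ the components $v_k=\Pi_k\bar u_s$ obey

$$
\|v_k\|\le Ck^{1/2}\min(s+\delta^2,k^{-2}),\qquad \sup|v_k|\le C/k .
$$

Summation over $k$ proves (10). An integration by parts gives

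$$
\int_0^\infty\min(r,1)|v_k'|^2dr\le\|v_k\|\,\|hv_k\|+(1+B)\sup|v_k|^2\le C/k . \tag{15}
$$

For $r>1$ we also have $v_k''=-hv_k$. In this region the corresponding components $w_k$ of $w$ therefore obey

$$
\|\nabla w_k\|_2\le Ck^{-1/2},\qquad \|\nabla^2w_k\|_2\le Ck^{1/2},\qquad \|\nabla w_k\|_\infty\le C .
$$

The last bound uses $\sup|v'|^2\le2\|v'\|\|v''\|$ on the half-line. It follows that $\|\nabla w_k\|_4\le Ck^{-1/4}$. Summing these norms and those in (15) proves (11).

For $y<1$, the norm of $\nabla f(\vec x+\vec y)-\nabla f(\vec x)$ on $x>2$ is at most

$$
C\sum_k\min(k^{-1/2},yk^{1/2})\le Cy^{1/2}.
$$

It is also at most $Cy\delta^{-2}$, because $\bar u''=-i\partial_s\bar u$ for $r>1$ and $\|\partial_s\bar u\|\le C\delta^{-2}$. The same two bounds hold pointwise for $|f(\vec x+\vec y)-f(\vec x)|$. The left side of (12) is thus at most

$$
C\int_0^1|\bar u'-\bar u/y|^2\min(y,y^2\delta^{-4})\,dy\le C\big(1+\ln\delta^{-1}\big),
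$$

by (10) and (15). This proves (12).

For (13), take the transform $\tilde u=\int e^{iEs}u_s\,ds$ with ${\rm Im}\,E=1$. Its norm is bounded. For $r>1$ it solves $-\tilde u''=E\tilde u$, so it is proportional to $e^{i\sqrt E r}$, where ${\rm Im}\sqrt E\ge1/(2\sqrt{|E|})$. The time average multiplies it by a factor bounded by $C_J(1+\delta^2|E|)^{-J}$ for every $J$. Inverting the transform gives

$$
\|\bar u_s\|_{H^2(R,\infty)}\le C_J\int|E|\,(1+\delta^2|E|)^{-J}e^{-R/(4\sqrt{|E|})}\,d\,{\rm Re}E .
$$

Split the integral at $\delta^2|E|=N^\eta$. Since $R\delta=N^\eta$, both parts are smaller than any given power of $1/N$ for large $J$. The function in (13) contains only terms where $\vartheta(r/R)$ is differentiated, and (13) follows.

### 3.2. Distribution of the particles

Let $d\gamma=(\omega/\pi)^{3/2}e^{-\omega r^2}d^3r$ and $Z_p=\int|Q_{\{1,\ldots,p\}}|^2d\gamma^p$. The state (9) defines the probability distribution $dP=|Q|^2d\gamma^N/Z_N$. Averages over $P$ are written $\langle\cdots\rangle$.

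Let $W_i$ be the product of all $|q_S|^2$ with $i\in S$. For any number and any positions of the other particles,

$$
\int_{\text{ball of radius }L}W_i\,d\gamma(\vec r_i)\le C\omega^{3/2}R^3=C\zeta/N . \tag{16}
$$

Indeed, cover the ball by a bounded number of balls of radius $R$. If $W_i$ is non-zero somewhere in one of them, fewer than $K$ particles lie within $4R$ of its center. Where $W_i\neq0$, at most one particle is within distance 2 of $i$. Hence $W_i\le C(1+\sum_jr_{ij}^{-2})$ in that ball, with fewer than $K$ terms, and (16) follows.

Outside the balls of radius $L$ around the other particles we have $W_i=1$. Therefore

$$
\int W_i\,d\gamma=1+O(\zeta),\qquad Z_p/Z_{p-1}=1+O(\zeta)\quad(p\le N). \tag{17}
$$

For a set $A$ of bounded size, the marginal distribution is

$$
dP_A=[1+O(\zeta)]\,|Q_A|^2\,d\gamma^{|A|}. \tag{18}
$$

For the upper bound, suppose that exactly $j$ other particles lie within distance $L$ of $A$. Integrate over them one at a time with (16). The remaining particles share no non-trivial factor with $A$. The density is therefore at most

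$$
|Q_A|^2\sum_j\binom Nj\Big(\frac{C\zeta}{N}\Big)^j\frac{Z_{N-|A|-j}}{Z_N}\le(1+C\zeta)|Q_A|^2 .
$$

For the lower bound keep only $j=0$. The upper bound for one particle, applied to the system without $A$, shows that a given ball of radius $O(L)$ is empty with probability $1-O(\zeta)$. This completes (18).

The $1/r$ singularities in $Q_A$ are harmless in integrals. They belong to disjoint pairs, which can be completed to a tree whose edge vectors serve as coordinates. In particular, for bounded $p$ and $d\ge1$,

$$
\langle\text{number of $p$-particle sets of diameter at most }d\rangle\le CN(nd^3)^{p-1}. \tag{19}
$$

Our choice of $K$ gives $N\zeta^{K-1}\le N^{-1}\le\varepsilon^2$. Hence $P(\Theta\ne1)\le C\varepsilon^2$.

We now use theorem 2.1 of Wu [20]. Let $c_{ij}$ be the largest change, in total variation, of the conditional distribution of variable $i$ when variable $j$ is altered. If $\max_i\sum_jc_{ij}\le\beta<1$, every square integrable function $F$ obeys

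$$
(1-\beta)\,{\rm Var}\,F\le\sum_i\langle{\rm Var}_iF\rangle . \tag{20}
$$

Here ${\rm Var}_i$ is the variance with all variables except $i$ held fixed. For independent variables this is the Efron–Stein inequality [21].

Our conditional distribution is $W_i\,d\gamma/\int W_i\,d\gamma$. Moving particle $j$ changes $W_i$ only in two balls of radius $L$. Equations (16) and (17) give $c_{ij}\le C\zeta/N$, so (20) holds with $\beta=1/2$.

### 3.3. Variance of the local energy

Let $\Delta$ and $\nabla$ now refer to all coordinates, and put $D=\sum_i\vec r_i\cdot\nabla_i$. Then

$$
(i\partial_s-\hat H+E_0)\Psi_0Q=\Psi_0\,GQ,\qquad 
G=\frac1Q\Big(i\partial_s+\frac12\Delta-\sum_{i<j}V(r_{ij})-\omega D\Big)Q . \tag{21}
$$

The division loses nothing, since the derivatives of $Q$ vanish almost everywhere on the set $Q=0$. The function $\Psi_0Q$ becomes admissible after a smooth cutoff in $\sum_ir_i^2$. That cutoff can be removed because $\hat H$ is closed and all terms are square integrable by (11) and the estimates below.

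The product rule gives $G=\sum_AG_A$. The term $G_A$ contains the operator in (21) acting on the single factor $q_A$, with $V$ included for pairs. It also contains the cross terms $\nabla q_S\cdot\nabla q_{S'}/(q_Sq_{S'})$ of distinct overlapping sets with $S\cup S'=A$.

Only sets with $|A|<2K$ and diameter at most $2L$ contribute. Where $Q\neq0$, each particle belongs to a bounded number of them. Equations (20) and (18) then give

$$
{\rm Var}\,G\le2\sum_i\Big\langle\Big|\sum_{A\ni i}G_A\Big|^2\Big\rangle
\le C\sum_A\langle|G_A|^2\rangle\le C\sum_pNn^{p-1}I_p .
$$

Here $I_p$ is the integral of $|Q_AG_A|^2$ over the relative coordinates of $p=|A|$ particles. There are three kinds of contribution.

*Pairs.* Equations (11) and (13) give $I_2\le C(N^{-2}+\omega^2R^2)\le Cn$.

*Cross terms of two pair functions.* Order the distances as $r_{12}\le r_{13}\le r_{23}$. The cutoff ensures $r_{13}>2$. Apart from that cutoff factor, the contribution to $Q_AG_A$ is

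$$
\nabla f(\vec r_{12})\cdot\big[f(r_{23})\nabla f(\vec r_{13})-f(r_{13})\nabla f(\vec r_{23})\big]
+f(r_{12})\,\nabla f(\vec r_{13})\cdot\nabla f(\vec r_{23}).
$$

For $r_{12}\ge1$ every term has bounded norm by (10) and (11). For $r_{12}<1$ the first part is controlled by (12). The second part is controlled by (10) and the fourth power in (11). The contribution to $I_3$ is at most $C\ln N$.

*Terms with a differentiated cutoff.* The cutoffs have bounded derivatives, and $Dq_S$ is bounded. The only possible difficulty is an accompanying factor $\nabla f(\vec r_{ij})$.

Let $T$ be the product of the cutoffs $q_S$ for which $S$ meets $\{i,j\}$ and $S\cup\{i,j\}=A$. These cross terms add up to $\nabla f\cdot(\nabla_i-\nabla_j)T/(fT)$. Since $T$ is symmetric in $i$ and $j$,

$$
|(\nabla_i-\nabla_j)T|\le C\min(r_{ij},1).
$$

Equation (11) therefore applies, with $\vec r_{ij}$ included among the tree coordinates.

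If only three-particle cutoffs are differentiated, then $p\le5$. All distances are then bounded, except possibly those to one particle attached through $\nabla f$. These terms contribute at most $C$ to $I_p$. In the remaining cases $p\ge K$ and $I_p\le CR^{3(p-1)}$, so $Nn^{p-1}I_p\le CN\zeta^{K-1}\le C\varepsilon^2$.

Altogether we obtain

$$
{\rm Var}\,G\le C\varepsilon^2\ln N . \tag{22}
$$

### 3.4. Accuracy of the product wave function

We first compare $\Psi_s^{\rm J}$ with the initial state. Write $Q=F_1Q_{\{2,\ldots,N\}}$, where $F_1$ contains the factors involving particle 1. Where its cutoffs are non-zero, fewer than $K$ of its pair factors differ from 1, and all but one are bounded. Hence

$$
|F_1-1|^2\le C\sum_j|w(r_{1j})|^2+C\,\#\{\text{cutoffs in }F_1\text{ different from }1\}.
$$

The Efron–Stein inequality bounds the variance of $Q$ under $\gamma^N$ by $N\int|Q_{\{2,\ldots,N\}}|^2|F_1-1|^2d\gamma^N$. With (10) and (17)–(19) we get

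$$
\min_\theta\|\Psi_s^{\rm J}-e^{i\theta}\Psi_0\|^2\le\frac{2\,{\rm Var}_\gamma Q}{Z_N}
\le C\big[M(s+\delta^2)^{3/2}+\varepsilon^2\big]. \tag{23}
$$

At $s=0$ this is at most $CN^{6\eta}\varepsilon^2$, because $\delta^3=N^{6\eta}n$.

Choose the phase of $\alpha(0)$ so that the minimum at $s=0$ lies at $\theta=0$, and let $i\dot\alpha=(E_0-\langle G\rangle)\alpha$. Then

$$
(i\partial_s-\hat H)\Psi^{\rm J}=(G-\langle G\rangle)\Psi^{\rm J}.
$$

The right side is orthogonal to $\Psi^{\rm J}$, so the normalization is preserved. The norm of the right side is $\sqrt{{\rm Var}\,G}$. As in [19], integrating the time derivative of $e^{is\hat H}\Psi^{\rm J}_s$ bounds the error by its initial value plus $\int_0^1\sqrt{{\rm Var}\,G}\,ds$.

Restoring the units, we have proved the main result. **For every interaction of section 2.1 and every $t$ with $N^{-4/3}\le\omega t\le N^{-1-7\eta}$,**

$$
\boxed{\;\sup_{0\le s\le t}\|\Psi_s-\Psi_s^{\rm J}\|\le C(\eta,B)\,N^{3\eta}\,(N\omega t)^{3/2}\;} \tag{24}
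$$

As an application, let $\mathcal N$ count the pairs closer than a fixed distance $d$, again in units of $\ell$. Its mean under $P$ follows from (18), and its variance is at most $CM$ by (20). Equation (5) gives $\|u_{s+\tau}-u_s\|=\|u_\tau\|$, so the time average changes the pair function by $O(\delta^{3/2})$ in norm. If $M\to\infty$, then in the exact state at time $t$

$$
\frac{\mathcal N}{M}-\frac1{2(2\pi)^{3/2}}\int_{r<d}|f^0_1|^2d^3r\longrightarrow0
$$

in probability. This establishes the two-body picture of [11, 12] for the pair distribution in the interval (3).

## 4. Connections to other approximations

In this section the interaction has zero range and $1/a_s=0$. The function $rf^0$ is then the free one-dimensional evolution of $|r|$, which gives

$$
\partial_rf^0_s=-2\sqrt{\frac{is}{\pi}}\;\frac{e^{ir^2/4s}}{r^2}. \tag{25}
$$

For large $N$, $f$ approaches $f^0$ uniformly on compact sets with $r>0$ and $s>0$. We fix $r_0\ge20$ such that $f_1^0(r_0)\ne1$. By (25), $|w|\le1/10$ for $|r-r_0|\le1$ and $1/2\le s\le1$.

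Each form in (4) imposes an algebraic identity between the values of the wave function at different configurations. We show that the exact state violates these identities.

### 4.1. Sampling of close pairs

Choose a set $A$ of bounded size, and mark $j$ disjoint pairs in it. Call a configuration *regular* if the marked distances lie in $[r_0-1,r_0+1]$ and all other distances involving a particle of $A$ exceed $L$. Then $Q=Q_{\rm rest}\prod_{\rm marked}f$, where "rest" denotes the particles outside $A$.

Draw the positions in $A$ from a distribution with density at most $C\omega^{-3j/2}$ relative to $\gamma^{|A|}$. Draw the other positions independently from the normalized distribution $|Q_{\rm rest}|^2d\gamma^{N-|A|}$. On regular configurations the resulting density relative to $P$ is at most $C\omega^{-3j/2}$.

Let $\mathcal N$ count the pairs closer than $2r_0$. For any event $\mathcal B$ that is invariant under permutations,

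$$
{\rm Prob}(\text{regular and }\mathcal B)\le C\omega^{-3j/2}N^{-2j}\langle\mathcal N^j1_{\mathcal B}\rangle
\le CM^{-j}\langle\mathcal N^{2j}\rangle^{1/2}P(\mathcal B)^{1/2}.
$$

Expand $\mathcal N^{2j}$ in graphs and use (18). There are at most $2j$ connected components, and one with $p$ particles contributes at most $CNn^{p-1}\le CM$. Additional singular pairs in (18) can only join components. Since $M\ge1$, we find $\langle\mathcal N^{2j}\rangle\le CM^{2j}$.

For a symmetric trial function $\Phi$ and a number $\kappa>0$, take $\mathcal B=\{|\Phi-\Psi^{\rm J}|>\kappa|\Psi^{\rm J}|\}$. Chebyshev's inequality gives

$$
{\rm Prob}(\text{regular and }\mathcal B)\le C\kappa^{-1}\|\Phi-\Psi^{\rm J}\| . \tag{26}
$$

### 4.2. Mean-field and Faddeev–Yakubovskiĭ wave functions

Put $s=1$. Choose a small fixed interval $I$ around $r_0$ on which $|w|\ge c$. Let $\Phi$ have the second form in (4). We may assume it is symmetric, since symmetrization preserves the form and does not increase the error.

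Take $\nu+1$ disjoint groups $S$ of three particles, and draw two arrangements for each. The *closed* arrangement is drawn from $\gamma^3$, conditioned on $1\le\sqrt\omega\,\rho_S\le2$ and on the first two particles having their distance in $I$. The *open* arrangement has the same center of mass and hyperradius, but uniformly distributed hyperangles.

For such $\rho_S$, the probability of a distance in $I$ is of order $\omega^{3/2}$. The two densities relative to $\gamma^3$ are therefore at most $C\omega^{-3/2}$ and $C$. Hence (26) applies to each of the $2^{\nu+1}$ combinations, with the close pairs marked. All combinations are regular with probability $1-o(1)$, because $N\omega^{3/2}L^3\to0$.

The combinations share the same $\vec R_{\rm cm}$ and $\rho$, and thus the same value of $\Psi_0$. Add the values of the wave function with a factor $-1$ for every open group. For $\Phi$ the sum is zero, since every amplitude misses at least one group. For $\Psi^{\rm J}$ it is $\alpha\Psi_0Q_{\rm rest}\prod w$.

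If no combination lies in $\mathcal B$, it follows that $\prod|w|\le(2.2)^{\nu+1}\kappa$. This is false for small fixed $\kappa$. At least one combination therefore lies in $\mathcal B$ with probability $1-o(1)$, and (26) bounds $\|\Phi-\Psi^{\rm J}\|$ from below by a constant.

For the Hartree form, draw $\vec r_1,\vec r_2$ from $\gamma^2$ conditioned on $r_{12}\in I$. Draw $\vec r_1{}',\vec r_2{}'$ independently from $\gamma$. A Hartree product obeys

$$
\Phi(1,2)\,\Phi(1',2')=\Phi(1,2')\,\Phi(1',2).
$$

For $\Psi^{\rm J}$ at regular configurations the two sides differ by the factor $f(r_{12})$, which stays away from 1. The same conclusion follows.

Combining this with (24), we have throughout the interval (3)

$$
\|\Psi_t-\Phi\|\ge c_\nu>0 \tag{27}
$$

for every Hartree product and every Faddeev–Yakubovskiĭ sum of fixed order $\nu$, when $N$ is large.

### 4.3. Three-body correlations

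Let $\mathcal J$ be the set of symmetric square integrable functions that have the third form in (4) where $\Theta=1$. It contains $\Psi^{\rm J}$ and all normalizable symmetric Jastrow products. We first locate a deviation of $\Psi$ from $\Psi^{\rm J}$, and then show that no member of $\mathcal J$ can remove it.

#### 4.3.1. Isolated triangles.

Let $\mathcal T$ be the set of triangles with all sides in $[r_0-1,r_0+1]$. Let $\mathcal E$ be the event that particles 1, 2, 3 form such a triangle, that no other triple does, and that all other particles are farther than $L$ from these three. By (18), $P(\mathcal E)\le C\omega^3$.

The $\binom N3$ copies of $\mathcal E$ under permutations are disjoint. Every symmetric function $F$ therefore obeys

$$
\|1_{\mathcal E}F\|\le C\omega^{3/2}\varepsilon^{-1}\|F\| . \tag{28}
$$

Applying this to $\Psi-\Psi^{\rm J}$ gives $\|1_{\mathcal E}\Psi_s\|\le C\omega^{3/2}N^{3\eta}$.

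Let $Q'$ be the product for particles $4,\ldots,N$ with the wider three-particle cutoff $\vartheta(\rho_S/2r_0)$. Then $|Q'|\le|Q_{\rm rest}|$, and $Q'$ vanishes if these particles contain a triangle in $\mathcal T$. Sections 3.2 and 3.3 apply equally to $Q'$, and we mark its quantities by primes.

Consider the event that particles 1, 2, 3 are each farther than $L$ from all other particles and that every triple has $\rho_S>4r_0$. It has probability $1-o(1)$ under both $P$ and $\gamma^3\otimes P'$. On it, $Q=Q'$ and $G=G'$. Hence $Z'/Z_N\to1$, and (22) gives

$$
|\langle G\rangle-\langle G'\rangle'|\le C\varepsilon\sqrt{\ln N}.
$$

We test the Schrödinger equation with

$$
Y=\alpha\Psi_0\,g\,\Xi\,Q',\qquad \Xi=\prod_{j>3}\vartheta(r_{1j}/2L).
$$

Here $g(s,\vec r_{12},\vec r_{13})$ is a fixed smooth function with compact support in $(1/2,1)\times\mathcal T$. The symmetrization of $Y$ lies in the domain of $\hat H$. Therefore $\int\langle(i\partial_s-\hat H)Y,\Psi_s\rangle\,ds=0$. We split

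$$
(i\partial_s-\hat H)Y=Y_1+Y_2,\qquad Y_1=\alpha\Psi_0\,\Xi\,Q'\,(i\partial_s+\tfrac12\Delta)g,
$$

$$
Y_2=\alpha\Psi_0\Big\{Q'\big[g\Xi(G'-\langle G\rangle)-\omega D(g\Xi)+\nabla g\cdot\nabla\Xi+\tfrac12g\Delta\Xi\big]+g\,\nabla\Xi\cdot\nabla Q'\Big\}.
$$

Where $Q'\ne0$, only a bounded number of factors in $\Xi$ differ from 1. Thus $|\nabla\Xi|+|\Delta\Xi|\le C/R$ and $|D\Xi|\le C$.

The last term in $Y_2$ involves a bounded number of factors $q_S$, all within distance $5L$ of particle 1. For a pair we use $|(\nabla_i-\nabla_j)\Xi|\le C\min(r_{ij},1)/R$ and (11). By (18), the factors with $p$ particles contribute at most $CR^{-2}\zeta^p$ to the mean of $|\nabla\Xi\cdot\nabla Q'/Q'|^2$. Consequently

$$
\|Y_2\|\le C\omega^{3/2}\big(\varepsilon\sqrt{\ln N}+R^{-1}\big).
$$

Since $Y_2$ vanishes outside $\mathcal E$, this gives $\langle Y_2,\Psi_s\rangle=o(\omega^3)$. Hence also $\int\langle Y_1,\Psi_s\rangle\,ds=o(\omega^3)$.

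Now evaluate the same integral with $\Psi^{\rm J}$ in place of $\Psi$. For fixed positions of the triangle, $\Xi=1$ and $Q'=Q_{\rm rest}$ with probability $1-o(1)$. Put $J=f^0(r_{12})f^0(r_{13})f^0(r_{23})$. Integration by parts yields

$$
\int\langle Y_1,\Psi_s^{\rm J}\rangle\,ds=\frac{\omega^3}{3^{3/2}\pi^3}
\Big[\int g^*\,(i\partial_s+\tfrac12\Delta)J\;d^3r_{12}\,d^3r_{13}\,ds+o(1)\Big].
$$

At an equilateral triangle, $(i\partial_s+\frac12\Delta)J=\frac32f^0(\partial_rf^0)^2$, which is non-zero by (25). We can therefore choose $g$ so that the integral is non-zero. Since $|Y_1|\le C1_{\mathcal E}|\Psi^{\rm J}|$, there is a time $s\in[1/2,1]$ at which

$$
\int_{\mathcal E}|\Psi^{\rm J}_s|\,|\Psi_s-\Psi^{\rm J}_s|\ge c\,\omega^3 . \tag{29}
$$

#### 4.3.2. Arbitrary pair products.

At this time let $\Phi\in\mathcal J$. We may assume $\|\Psi_s-\Phi\|\le\varepsilon$, so that $\|\Phi-\Psi^{\rm J}\|\le CN^{3\eta}\varepsilon$.

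Draw $\vec r_1,\vec r_2,\vec r_3$ from $\gamma^3$ conditioned on $\mathcal T$, and draw three primed positions independently from $\gamma$. Choosing the primed or unprimed position for each particle gives eight configurations. Equation (26) applies to the seven that contain a prime, with $j=0$ or $j=1$.

Let $\mathcal E'$ consist of the configurations in $\mathcal E$ for which either

* $\Theta\ne1$, or
* with probability at least $1/2$ over the primed positions, one of the seven configurations is regular and lies in $\mathcal B$.

On $\mathcal E$, the distribution $P$ is at most $C\omega^3$ times the sampling distribution. Equations (19) and (26) and Markov's inequality give

$$
P(\mathcal E')\le C\kappa^{-1}\omega^3N^{3\eta}\varepsilon .
$$

For any configuration in $\mathcal E$, all seven are regular with probability $1-O(\zeta)$ over the primed positions. Outside $\mathcal E'$ we can therefore choose these positions so that all seven are regular and lie outside $\mathcal B$. Then $\Theta=1$ at all eight configurations.

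The ratio $\Phi/\Psi^{\rm J}$ is there a product of factors that each involve at most two of the three particles. Its product over the configurations with an even number of primes thus equals its product over those with an odd number. Seven of these values are within $\kappa$ of 1. Hence $|\Phi/\Psi^{\rm J}-1|\le C\kappa$ on $\mathcal E\setminus\mathcal E'$, wherever $\Psi^{\rm J}\neq0$.

Insert this in (29), and use the Cauchy–Schwarz inequality and (28):

$$
\begin{aligned}
c\,\omega^3&\le P(\mathcal E)^{1/2}\|1_{\mathcal E}(\Psi_s-\Phi)\|+C\kappa P(\mathcal E)+P(\mathcal E')^{1/2}\|1_{\mathcal E}(\Phi-\Psi^{\rm J})\|\\
&\le C\omega^3\Big[\frac{\|\Psi_s-\Phi\|}{\varepsilon}+\kappa+\Big(\frac{N^{9\eta}\varepsilon}{\kappa}\Big)^{1/2}\Big].
\end{aligned}
$$

Choose first $\kappa$ small and then $N$ large. The last two terms are absorbed, since $\varepsilon\le N^{-10\eta}$. Together with (24) this gives, in the original units,

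$$
\boxed{\;c\,(N\omega t)^{3/2}\le\sup_{0\le s\le t}\;\inf_{\Phi\in\mathcal J}\|\Psi_s-\Phi\|\le CN^{3\eta}(N\omega t)^{3/2}\;} \tag{30}
$$

throughout the interval (3), for every three-body parameter.

### 4.4. Validity conditions

For $\omega t=N^{-4/3}$ we have $M=1$. Equations (23) and (24) then show that $\Psi_s$ stays close to $\Psi_0$, up to a phase, as long as $s/t\to0$. The uncorrelated state belongs to both of the first two classes in (4). Equation (27) shows that these classes fail from $\omega t=N^{-4/3}$ to the end of the interval (3).

The mean hyperradius of the condensate is $\bar\rho\sim\sqrt{N\hbar/m\omega}$. Apart from arbitrarily small powers of $N$ in the last line, the validity conditions at resonance are as follows.

| Wave function | Time | Hyperradius | Small quantity |
|---|---|---|---|
| Hartree product | $\omega t\ll N^{-4/3}$ | $\bar\rho\gg N^{7/6}\ell$ | number of close pairs |
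| Faddeev–Yakubovskiĭ sum of fixed order | $\omega t\ll N^{-4/3}$ | $\bar\rho\gg N^{7/6}\ell$ | number of close pairs |
| Jastrow product (9) | $\omega t\ll N^{-1}$ | $\bar\rho\gg N\ell$ | number of close triples |

The condition $\bar\rho>\sqrt Nb$ of [5] imposes no restriction at zero range, so it does not ensure an accurate wave function after a quench. Truncating the Jastrow product to a sum requires that two close pairs rarely occur *anywhere* in the system. The product itself remains accurate with almost $\sqrt N$ close pairs.

## 5. Summary and conclusion

We have compared two-body correlated wave functions with the exact evolution of an ideal condensate after a sudden onset of the interaction. A Jastrow product built from the two-body problem has a norm error of at most $CN^{3\eta}(N\omega t)^{3/2}$ in the interval (3). The constant is independent of the scattering length, the range and the three-body forces within the class of section 2.1.

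For zero range and infinite scattering length this order is optimal among all products of pair functions, up to the factor $N^{3\eta}$. The obstruction is a three-body correlation in isolated triples. Mean-field products and additive cluster expansions of fixed order already have an error of order one at a time shorter by almost $N^{1/3}$.

The results are asymptotic in $N$, and the constants have not been evaluated. The lower bounds concern the full wave function, so simpler approximations may still give good energies per particle or radii. The times covered are shorter than the scale $\omega t\sim N^{-2/3}$ set by the density. A norm approximation on that scale remains open, and equation (30) indicates that it must contain correlations among three or more particles.
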